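\documentclass[12pt]{article}
\usepackage{amssymb}
\begin{document}
\title{Squares at former successors of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\mu$ be a singular cardinal of countable cofinality, and suppose
that some inner model sees $\mu^+$ as the successor of a regular
cardinal. We prove that $\square_{\mu,\omega}$ holds, and that no
uncountable regular $\kappa \leq \mu^+$ has the strong tree property.
Nothing is assumed about cardinal arithmetic or about the other
cardinals of the inner model.
\end{abstract}

\bigskip
D\v{z}amonja and Shelah \cite{DS}, and independently Gitik \cite{G},
found that $\square_{\mu,\omega}$ must hold whenever an inaccessible
$\mu$ is given cofinality $\omega$ and its successor is preserved.
What happens if cardinals above $\mu$ are collapsed? Suppose that $\mu$
is singular of cofinality $\omega$ and that $\mu^+ = \nu^{+W}$, where
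$\nu$ is regular in the inner model $W$. Magidor and Sinapova \cite{MS}
obtained $\square_{\mu,\omega}$ under the additional assumption that
every $W$-regular cardinal in $[\mu,\nu]$ has countable cofinality.
Without that assumption, an argument of Eskew and Hayut \cite{EH} gives
the weak square $\square^\star_\mu$, which allows $\mu$ many clubs at
each point instead of countably many.

This leaves the problem of whether the assumption of \cite{MS} is needed.
We show that it is not.

\bigskip
{\sc Theorem.} {\it Let $\mu$ be a singular cardinal, and let $\tau =
cf(\mu)$. Let $W$ be a transitive model of $ZFC^-$ (a set or a proper
class) with $\mu^+ \in W$, in which $\mu^+$ is the successor of a regular
cardinal.

(a) If $\tau = \omega$, then $\square_{\mu,\omega}$ holds.

(b) If $\tau = \omega$, then for every uncountable regular $\kappa \leq
\mu^+$ there is a $(\kappa,\mu^+)$-tree with no cofinal branch.

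(c) For arbitrary $\tau$ there is a very good scale of length $\mu^+$ at
$\mu$, and if $\mu^{<\tau} = \mu$ then $\square^\star_\mu$ holds.}

\bigskip
Here $ZFC^-$ is set theory without the power set axiom, formulated with
collection and the well-ordering principle. Cardinalities and cofinalities
are computed in $V$ unless $W$ is mentioned. Call $({\cal C}_\gamma :
\gamma < \mu^+$ a limit$)$ {\it coherent} if each ${\cal C}_\gamma$ is a
possibly empty set of clubs in $\gamma$, and $C \cap \beta \in {\cal
C}_\beta$ whenever $\beta < \gamma$ is a limit point of some $C \in {\cal
C}_\gamma$. The principle $\square_{\mu,\sigma}$ asks for a coherent
sequence with $1 \leq |{\cal C}_\gamma| \leq \sigma$ for all $\gamma$ whose
clubs have order type $< \mu$, and $\square^\star_\mu$ is
$\square_{\mu,\mu}$.

A $(\kappa,\lambda)$-tree is a set of functions $f \colon y \rightarrow
2$ with $y \in [\lambda]^{<\kappa}$ which is closed under restrictions and
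has, for each such $y$, at least one but fewer than $\kappa$ members with
domain $y$. A cofinal branch is a function on $\lambda$ whose restrictions
to all such $y$ are in the tree. The strong tree property at $\kappa$ says
that cofinal branches always exist, for all $\lambda \geq \kappa$. A scale
$(t_\gamma : \gamma < \mu^+)$ is very good if every $\gamma$ of
cofinality $> \tau$ has a club subset on which $\beta \mapsto t_\beta(j)$
is strictly increasing for all sufficiently large $j < \tau$.

Granted large cardinals, (a) is sharp in three respects. The conclusion
cannot be improved to finitely many clubs at each point, as Prikry forcing
shows (cf. \cite{CFM}). The word ``regular'' cannot be dropped, by the
model of Gitik and Sharon \cite{GS}. And for uncountable $\tau$, Levine and
Sinapova \cite{LS} have a model of our hypothesis in which
$\square_{\mu,\sigma}$ fails for all $\sigma < \mu$.

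Since $W$ may be a set, the Theorem applies to Chang's conjectures.
Recall that $(\theta^+,\theta) \twoheadrightarrow (\mu^+,\mu)$ says that
every structure on $\theta^+$ in a countable language has an elementary
substructure of size $\mu^+$ which meets $\theta$ in a set of size $\mu$.

\bigskip
{\sc Corollary.} {\it Let $\mu$ be singular, let $\theta > \mu$ be
regular, and assume $(\theta^+,\theta) \twoheadrightarrow (\mu^+,\mu)$.
Then (a), (b) and (c) hold. In particular, $\mu^+$ fails to have the tree
property if $\mu$ is a strong limit, and $PFA$ fails if $cf(\mu) =
\omega$.}

\bigskip
From the same hypothesis, Eskew and Hayut \cite{EH} derived a better
scale, and $\square^\star_\mu$ for countable $cf(\mu)$. For uncountable
$cf(\mu)$, Cox and Eskew \cite{CE} derived $\square^\star_\mu$ when $\theta =
\mu^+$ and $2^\mu = \mu^+$. Part (b) should also be compared with Viale's
results \cite{V} on inner models with the correct cardinals, which use his
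covering property in place of a tree property.

Our argument does not decide whether the successor of a singular
cardinal can have the tree property and carry a saturated ideal. With such
an ideal it produces a square sequence in the generic extension, and we
see no reason for that sequence to lie in the generic ultrapower.

The proof has two ingredients. The first two lemmata give a form of Shelah's
partial squares at the successor of a regular cardinal $\nu$ (cf.
\cite{Sh}), with one square for each $i < \nu$ of uncountable cofinality.
The third shows that in $V$ only $\tau$ many of these squares are needed.
Clubs of cardinality $\mu$ are allowed until the last step, and for this
reason the $W$-cardinals between $\mu$ and $\nu$ never enter.

Fix $\mu$, $\tau$ and $W$ as in the Theorem. Write $\lambda = \mu^+$, and
let $\nu$ be regular in $W$ with $\nu^{+W} = \lambda$. Thus $\mu \leq \nu <
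\lambda$. Fix in $W$ a sequence of surjections $e_\alpha \colon \nu
\rightarrow \alpha$ for $0 < \alpha < \lambda$. For $i < \nu$ put
$$N(\alpha,i) = \{ e_\alpha(\xi) : \xi < i \}, \qquad N(0,i) =
\emptyset.$$
Each $N(\alpha,i)$ has size $< \nu$ in $W$. Conversely, every subset of
$\alpha$ which is in $W$ and has size $< \nu$ there is contained in some
$N(\alpha,i)$.

\bigskip
{\sc Lemma 1.1.} {\it There is in $W$ a sequence $(D_\alpha : \alpha <
\lambda)$ of clubs in $\nu$ such that for all $\alpha < \lambda$ and $i \in
D_\alpha$:

(1) $N(\alpha,i) \cap \beta = N(\beta,i)$ for all $\beta \in N(\alpha,i)$;

(2) if $i' < i$, then every limit point of $N(\alpha,i')$ below $\alpha$ is
in $N(\alpha,i)$;

(3) $i$ is a limit point of $D_\beta$ for all $\beta \in N(\alpha,i)$.}

\bigskip
{\it Proof.} Work in $W$. By recursion, let $D_\alpha$ be the set of all
limit ordinals $i < \nu$ satisfying (1), (2) and (3). This set is closed,
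because the sets $N(\beta,i)$ increase continuously with $i$.

For a fixed $\beta < \alpha$, both $(N(\alpha,i) \cap \beta : i < \nu)$
and $(N(\beta,i) : i < \nu)$ are continuous increasing sequences of sets of
size $< \nu$ with union $\beta$. As $\nu$ is regular and uncountable, they
agree on a club $E_\beta$, which we may take to consist of limit points of
$D_\beta$. Then (1) and (3) hold on the diagonal intersection of
$(E_{e_\alpha(\xi)} : \xi < \nu)$. Finally, each $N(\alpha,i')$ has
fewer than $\nu$ limit points, so (2) holds on a club as well.

\hfill $\square$ (Lemma 1.1)

\bigskip
Fix these clubs. The next lemma is what will bound the width of our
square.

\bigskip
{\sc Lemma 1.2.} {\it Let $i \in D_\alpha \cap D_\beta$ with $cf^W(i) >
\omega$. If $\gamma$ is a limit point of both $N(\alpha,i)$ and
$N(\beta,i)$, then $N(\alpha,i) \cap \gamma = N(\beta,i) \cap \gamma$.}

\bigskip
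{\it Proof.} Work in $W$. Every countable subset of $N(\alpha,i)$ is
contained in $N(\alpha,i')$ for some $i' < i$. By (2), therefore,
$N(\alpha,i)$ contains all its limit points of cofinality $\omega$ below
$\alpha$. The same is true for $\beta$.

Suppose that $cf(\gamma) = \omega$. Then $\gamma = \alpha$ or $\gamma \in
N(\alpha,i)$, and in both cases $N(\alpha,i) \cap \gamma = N(\gamma,i)$, by
(1). Likewise $N(\beta,i) \cap \gamma = N(\gamma,i)$.

Suppose that $cf(\gamma) > \omega$. Both sets are $\omega$-closed and
unbounded in $\gamma$, so they have unboundedly many common elements $\zeta
< \gamma$. By (1), both agree with $N(\zeta,i)$ below each such $\zeta$.

\hfill $\square$ (Lemma 1.2)

\bigskip
We now leave $W$. The first assertion below is due to Shelah
(\cite{PIF}, VII 4.9). The second is a pseudo-Prikry theorem of the kind
proved in \cite{DS}, \cite{G} and \cite{MS}, and the use of pcf theory for
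such theorems is due to Lambie-Hanson \cite{LH}. We give both proofs, as we
need points of uncountable cofinality and $\nu$ need not be a cardinal.

We use the following theorem of Shelah (\cite{AM}, Theorem 2.15). Write
$f <^* g$ if $f(j) < g(j)$ for all sufficiently large $j < \tau$. Let
$\lambda > \tau^+$ be regular, and let $(f_\alpha : \alpha < \lambda)$ be
a $<^*$-increasing sequence of ordinal functions on $\tau$. Suppose that
every unbounded $X \subseteq \lambda$ has a subset of order type $\tau^+$ on
which $\alpha \mapsto f_\alpha(j)$ is strictly increasing for all
sufficiently large $j$. Then the sequence has an exact upper bound $h$ with
$cf(h(j)) > \tau$ for all sufficiently large $j$. Being an exact upper
bound means that $f_\alpha <^* h$ for all $\alpha$, and that every $g <^* h$
satisfies $g <^* f_\alpha$ for some $\alpha$.

\bigskip
{\sc Lemma 1.3.} {\it We have $cf(\nu) = \tau$. Moreover, there is a
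function $h \colon \tau \rightarrow \nu$ converging to $\nu$ such that
$cf^W(h(j)) > \omega$ for all $j$, and for every $\alpha < \lambda$ we
have $h(j) \in D_\alpha$ for all sufficiently large $j$.}

\bigskip
{\it Proof.} For $i < \nu$, let $g_\alpha(i)$ be the least element of
$D_\alpha$ above $i$. If $\beta \in N(\alpha,i)$, then $g_\alpha(i)$ is a
limit point of $D_\beta$ by (3). Hence
$$\beta \in N(\alpha,i) \ \Longrightarrow \ g_\beta(i) < g_\alpha(i).
\eqno(*)$$

Suppose that $cf(\nu) \not= \tau$. Write $\nu \times \nu$ as an increasing
union of sets $Z_j$, $j < \tau$, of size $< \mu$. For every $\alpha$ there
is a $j$ such that $(i,g_\alpha(i)) \in Z_j$ for unboundedly many $i <
\nu$. [Consider a cofinal set of $i$'s of order type $cf(\nu)$. If $cf(\nu)
< \tau$, one $j$ works for all of them. If $cf(\nu) > \tau$, one $j$
works for cofinally many.] Fix $j$ and $\gamma < \lambda$ such that $j$
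works for $\mu$ many $\alpha < \gamma$.

In $W$, enumerate $\gamma$ in order type $\nu$. By $(*)$ and the
regularity of $\nu$ in $W$, for each $\alpha < \gamma$ there is $i_\alpha <
\nu$ above which $g_\alpha$ differs everywhere from all $g_\beta$ with
$\beta$ enumerated before $\alpha$. The graphs of the functions $g_\alpha
\upharpoonright (i_\alpha,\nu)$ are pairwise disjoint, and $\mu$ many of
them meet $Z_j$. This is impossible, so $cf(\nu) = \tau$.

Let $(\nu_j : j < \tau)$ be increasing and cofinal in $\nu$, and put
$f_\alpha(j) = g_\alpha(\nu_j)$. By $(*)$ the sequence $(f_\alpha : \alpha
< \lambda)$ is $<^*$-increasing. To apply Shelah's theorem, let $X
\subseteq \lambda$ be unbounded, let $Y$ consist of its first $\tau^+$
elements, and let $\beta = \sup Y$. As $\beta = \bigcup_{j<\tau}
N(\beta,\nu_j)$, there is $i < \nu$ such that $Y_1 = Y \cap N(\beta,i)$ has
size $\tau^+$. For $\alpha \in Y_1$, the set $N(\beta,i) \cap \alpha$ is in
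$W$ and has size $< \nu$ there, so it is contained in
$N(\alpha,\nu_{j(\alpha)})$ for some $j(\alpha) < \tau$. Choose $Y_2
\subseteq Y_1$ of size $\tau^+$ on which $j(\alpha)$ has a constant value
$j_0$. By $(*)$, $\alpha \mapsto f_\alpha(j)$ is strictly increasing on
$Y_2$ for every $j \geq j_0$.

So there is an exact upper bound $h$ with $cf(h(j)) > \tau$ for all large
$j$. All $f_\alpha$ map into $\nu$, so exactness gives $h(j) \leq \nu$ for
large $j$. Since $cf(\nu) = \tau$, in fact $\nu_j < h(j) < \nu$ for large
$j$. After a change on a bounded set, $h$ maps into $\nu$ and $cf^W(h(j))
\geq cf(h(j)) > \omega$ for all $j$.

Finally, suppose that $J = \{ j : h(j) \notin D_\alpha \}$ is unbounded in
$\tau$ for some $\alpha$. Let $g(j) = \sup(D_\alpha \cap h(j))$ for $j \in
J$, and $g(j) = 0$ otherwise. Since $D_\alpha$ is closed, $g <^* h$, so $g
<^* f_\beta <^* h$ for some $\beta > \alpha$. For large $j$ we have $\alpha
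\in N(\beta,\nu_j)$, and hence $f_\beta(j) \in D_\alpha$ by (3). For large
$j \in J$, then, $f_\beta(j)$ is an element of $D_\alpha \cap h(j)$ above
$g(j)$, which is absurd.

\hfill $\square$ (Lemma 1.3)

\bigskip
To shorten our clubs we use a standard device, also employed in \cite{EH}
and \cite{CE}. For every limit $\eta < \mu^+$ there is a sequence $(F_\xi :
\xi \leq \eta$ a limit$)$ such that $F_\xi$ is a club in $\xi$ of order
type $< \mu$, and $F_\zeta = F_\xi \cap \zeta$ for all limit points $\zeta <
\xi$ of $F_\xi$. [Use induction on $\eta$. Let $F_\eta$ be a club of order
type $cf(\eta) < \mu$ containing $0$, and use its initial segments at its
limit points. If $a < b$ are consecutive elements of $F_\eta$, then for
limit $\xi \in (a,b]$ take the club given by the inductive hypothesis for
the largest limit ordinal $\leq b$, and remove $a+1$ from it.] Fix such a
sequence for $\eta = \nu$.

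\bigskip
{\it Proof} of the Theorem. Let $h$ be as in Lemma 1.3.

\bigskip
{\sc Claim.} {\it There is a coherent sequence $({\cal C}_\gamma : \gamma <
\lambda$ a limit$)$ whose clubs have order type $< \mu$, such that $|{\cal
C}_\gamma| \leq \tau$ for all $\gamma$, and ${\cal C}_\gamma \not=
\emptyset$ whenever $cf^W(\gamma) < \nu$.}

\bigskip
{\it Proof.} Let ${\cal B}_\gamma$ consist of the closures in $\gamma$ of
all sets $N(\alpha,h(j)) \cap \gamma$ such that $\alpha < \lambda$, $j <
\tau$, $h(j) \in D_\alpha$, and $\gamma$ is a limit point of
$N(\alpha,h(j))$. By Lemma 1.2 each $j$ contributes at most one club, so
$|{\cal B}_\gamma| \leq \tau$. The sequence is coherent: if $(\alpha,j)$
witnesses $C \in {\cal B}_\gamma$ and $\beta < \gamma$ is a limit point of
$C$, then $(\alpha,j)$ witnesses $C \cap \beta \in {\cal B}_\beta$. If
$cf^W(\gamma) < \nu$, then for all large $j$ the set $N(\gamma,h(j))$ is
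cofinal in $\gamma$ and $h(j) \in D_\gamma$. So ${\cal B}_\gamma \not=
\emptyset$ in this case.

Every $C \in {\cal B}_\gamma$ is in $W$ and has size $< \nu$ there, so
$otp(C) < \nu$. Put
$$C' = \{ \beta \in C : otp(C \cap \beta) \in F_{otp(C)} \}, \qquad
{\cal C}_\gamma = \{ C' : C \in {\cal B}_\gamma \}.$$
Then $C'$ is a club in $\gamma$ of order type $< \mu$. If $\beta < \gamma$
is a limit point of $C'$, then $\beta$ is a limit point of $C$ and $otp(C
\cap \beta)$ is a limit point of $F_{otp(C)}$. Hence $C' \cap \beta = (C
\cap \beta)' \in {\cal C}_\beta$.

\hfill $\square$ (Claim)

\bigskip
If ${\cal C}_\gamma = \emptyset$, then $cf^W(\gamma) = \nu$, and so
$cf(\gamma) = \tau$ by Lemma 1.3. When $\tau = \omega$, we give each such
$\gamma$ a single cofinal set of order type $\omega$. This creates no limit
points, so we obtain a $\square_{\mu,\omega}$-sequence. This proves (a).

For (b), let $\tau = \omega$, and identify $\lambda$ with $\lambda \times
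\omega$. For $\beta < \lambda$ put
$$B_\beta = \{ (\alpha,n) : h(n) \in D_\beta \ \mbox{and} \ \alpha \in
N(\beta,h(n)) \}.$$
Let $T$ consist of the restrictions of the characteristic function of
$B_\beta$ to sets $y \in [\beta \times \omega]^{<\kappa}$, for all $\beta <
\lambda$. Then $T$ is closed under restrictions and has no empty level. To
see that it is a $(\kappa,\lambda)$-tree, fix a nonempty $x \in
[\lambda]^{<\kappa}$, and let $\gamma = \sup x$. It suffices to show that
there are at most $|x| + \omega$ sets of the form $B_\beta \cap (x \times
\omega)$ with $\beta > \gamma$.

Given such a $\beta$, write $z_n = \{ \alpha \in x : (\alpha,n) \in B_\beta
\}$. For all large $n$ we have $(\gamma,n) \in B_\beta$, and then (1) gives
$z_n = x \cap (N(\gamma,h(n)) \cup \{ \gamma \})$, independently of
$\beta$. Now let $n$ be arbitrary with $z_n \not= \emptyset$, and let
$\zeta = \sup z_n$. If $\zeta \in z_n$, then $z_n = x \cap (N(\zeta,h(n))
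\cup \{ \zeta \})$ by (1). If $\zeta \notin z_n$, then $\zeta$ is a limit
point of $N(\beta,h(n))$, and $z_n$ is determined by $\zeta$ and $n$ by
Lemma 1.2. Thus $(z_n : n < \omega)$ differs from a fixed sequence in
finitely many places, and in each place there are at most $|x| + \omega$
possibilities. This is the required bound.

Suppose that the characteristic function of $B \subseteq \lambda \times
\omega$ is a cofinal branch. Restricting it to $\{ \alpha \} \times \omega$,
we see that for every $\alpha$ there is an $n$ with $(\alpha,n) \in B$. Fix
$n$ such that $A = \{ \alpha : (\alpha,n) \in B \}$ is unbounded in
$\lambda$. If $\alpha < \alpha'$ are in $A$, then $(\alpha,n)$ and
$(\alpha',n)$ lie in a common $B_\beta$, so $\alpha \in N(\alpha',h(n))$ by
(1). Hence every proper initial segment of $A$ has order type $< \nu$. But
$A$ has order type $\lambda > \nu$. This proves (b).

For (c), first assume $\mu^{<\tau} = \mu$. Add to each ${\cal C}_\gamma$
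all clubs in $\gamma$ of order type $< \tau$, and add one club of order
type $\tau$ if $cf(\gamma) = \tau$. The result is a
$\square^\star_\mu$-sequence.

It remains to build the very good scale, which we do as in \cite{CFM}. By
a theorem of Shelah (cf. \cite{AM}), there are regular cardinals $\mu_j >
\tau$, $j < \tau$, increasing to $\mu$, and a sequence $(s_\gamma : \gamma <
\lambda)$ which is $<^*$-increasing and cofinal in $\prod_{j<\tau} \mu_j$.
Recursively choose $t_\gamma$ in this product which is $<^*$-above
$s_\gamma$ and all earlier $t_\beta$, and such that
$$t_\gamma(j) > t_\beta(j) \quad \mbox{whenever} \quad \beta \in C \in
{\cal C}_\gamma \ \mbox{and} \ |C| < \mu_j.$$
This is possible because $|{\cal C}_\gamma| \leq \tau < \mu_j$. If
$cf(\gamma) > \tau$, then there is some $C \in {\cal C}_\gamma$. For limit
points $\beta < \beta' < \gamma$ of $C$ we have $\beta \in C \cap \beta' \in
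{\cal C}_{\beta'}$, so $t_\beta(j) < t_{\beta'}(j)$ for all $j$ with $\mu_j >
|C|$. Thus $(t_\gamma : \gamma < \lambda)$ is very good.

\hfill $\square$ (Theorem)

\bigskip
{\it Proof} of the Corollary. Let $H \prec H_{\theta^{++}}$ be transitive
of size $\theta^+$ with $\theta^+ \in H$. Expanding $H$ by a bijection with
$\theta^+$, we find $X \prec H$ with $|X \cap \theta^+| = \mu^+$ and $|X \cap
\theta| = \mu$. For $\alpha \in X \cap \theta^+$ we have $|X \cap \alpha|
\leq |X \cap \theta|$, so $X \cap \theta^+$ has order type $\mu^+$. The
transitive collapse of $X$ is therefore a model $W$ as in the Theorem.

If $\mu$ is a strong limit, then $\mu^{<\tau} = \mu$, and
$\square^\star_\mu$ yields a special $\mu^+$-Aronszajn tree (cf.
\cite{J}). Finally, $PFA$ implies the strong tree property at $\omega_2$
(cf. \cite{VW}), which contradicts (b) when $cf(\mu) = \omega$.

\hfill $\square$ (Corollary)

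\bigskip
\end{document}
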